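\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ov}[1]{\overline{#1}}

\title{A short proof of the structure theorem for hypercellular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chepoi, Knauer, and Marc proved that a partial cube has no partial cube minor
$Q_3^-$ (the $3$-cube minus a vertex) if and only if its finite convex
subgraphs are built by gated amalgams from products of edges and even cycles.
They also characterized these graphs by the gatedness of cells together with a
condition on triples of cells. We give a short, self-contained proof of all
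these equivalences. It starts from the observation that $Q_3^-$ is excluded
exactly when every minimal family of halfspaces with empty intersection is a
pair, or a triple arranged like three alternate halves of a hexagon. The
description of convex hulls of isometric cycles and the median-cell property
follow as well.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Partial cubes} are the isometric subgraphs of hypercubes. Two of their
best understood subclasses are described by gluing along gated subgraphs:
finite median graphs are assembled from cubes~\cite{Is,VdV}, and finite
bipartite cellular graphs from edges and even cycles~\cite{BC}. Chepoi, Knauer,
and Marc~\cite{CKM} found a common generalization, defined by one excluded
minor. A \emph{pc-minor} of a partial cube is obtained from a convex subgraph by
contracting all edges in some coordinate directions. A partial cube is
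\emph{hypercellular} if the $3$-cube minus a vertex, $Q_3^-$, is not among its
pc-minors.

The building blocks are the \emph{cells}, that is, the convex subgraphs
isomorphic to a finite Cartesian product of edges and even cycles. The first
result of~\cite{CKM} locates them. It also concerns the class $\mathcal S_4$ of
bipartite graphs in which any two disjoint convex sets are separated by
complementary convex sets.

\begin{mtheorem}[\cite{CKM}]\label{thm:cells}
In a hypercellular graph, the convex hull of every isometric cycle is a gated
cell. In a graph from $\mathcal S_4$ such a hull is gated, and it is a cell
whenever it is antipodal.
\end{mtheorem}

In the \emph{dimension} of a cell, each edge factor counts once and each cyclic
factor twice. The \emph{3C-condition} asks that, for every $k\ge0$, if three
cells of dimension $k+2$ meet pairwise in three different cells of dimension
$k+1$ and all together in a cell of dimension $k$, then the convex hull of their
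union is a cell. The \emph{3CC-condition} is the case $k=0$, in which three
convex cycles meet pairwise in three edges at a common vertex. The main theorem
of~\cite{CKM}, and the subject of this note, is the following.

\begin{mtheorem}[\cite{CKM}]\label{thm:main}
The following are equivalent for a finite or infinite partial cube $G$:
\begin{itemize}
\item[(i)] $G$ is hypercellular;
\item[(ii)] all cells of $G$ are gated and the 3CC-condition holds;
\item[(iii)] all cells of $G$ are gated and the 3C-condition holds;
\item[(iv)] every finite convex subgraph of $G$ arises from cells by successive
gated amalgams.
\end{itemize}
\end{mtheorem}

Our argument also gives the analogue of the median property, whose terms are
recalled in Section~\ref{sec:median}.

\begin{mtheorem}[\cite{CKM}]\label{thm:median}
A partial cube is hypercellular if and only if it is cell-median.
\end{mtheorem}

The original proof of Theorem~\ref{thm:main} fills Sections~3 and~4
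of~\cite{CKM}. It analyzes minimal non-gated convex hulls, classifies isometric
expansions of products of cycles, and proves by a long argument on paths and
cycles that carriers are gated. Polat~\cite{Po} independently obtained the
decomposition~(iv) for his hyper-median partial cubes, which form the same
class, as part of an extensive theory of Peano partial cubes. Both papers also
show that the Helly number is at most~$3$.

We begin with a sharp form of this Helly property, read off directly from the
excluded minor (Lemma~\ref{lem:helly}). It yields one criterion for gatedness
(Lemma~\ref{lem:gate}), which applies to cells and to both parts of an amalgam,
and it yields the product structure of cells in a few lines. This replaces all
three steps just mentioned. For (ii)$\Rightarrow$(i) we keep the plan
of~\cite{CKM}, which is to show that something survives contraction, but apply
it to a property of edges at a vertex that is easier to follow. No result
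of~\cite{CKM} or~\cite{Po} is used.

Several other ideas have earlier sources. The two cases in our construction of
an amalgam correspond to those of~\cite{BC,CKM}. Lemma~\ref{lem:cross} also
follows from known results on convex cycles in partial cubes~\cite{KS,Ma}. The
statement proved by induction in Lemma~\ref{lem:P} is essentially the Cycle
Condition of Genevois~\cite{Ge}, who showed that hypercellular graphs satisfy
it. The induction is modelled on the passage from the cube condition to median
graphs in~\cite{Ch00}.

\subsection*{Structure of the paper}
Section~\ref{sec:prel} collects facts valid in all partial cubes.
Section~\ref{sec:cells} contains the Helly property and the proof of
Theorem~\ref{thm:cells}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:amalgam} and Theorem~\ref{thm:median} in
Section~\ref{sec:median}. Section~\ref{sec:concl} has some closing remarks.

\section{Preliminaries}\label{sec:prel}

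\subsection{Partial cubes and their minors}
We regard a partial cube $G=(V,E)$ as an isometric subgraph of
$\{-1,+1\}^\Lambda$ on which no coordinate is constant, and identify vertex sets
with the subgraphs they induce. A coordinate, or the set of edges along which it
changes, is a \emph{class}. Each class splits $V$ into two \emph{sides}. These
are the \emph{halfspaces} of $G$, and $\ov H$ denotes the complement of $H$. The
\emph{interval} $I(x,y)$ is the union of the geodesics from $x$ to $y$.

We use the following standard facts (see~\cite{AK,HIK}). A path is a geodesic if
and only if its edges lie in distinct classes. Intervals are convex, the convex
sets are the intersections of halfspaces, and finite sets have finite convex
hulls. An isometric cycle of length $2n$ has $n$ classes, each on a pair of
opposite edges. Contracting a class amounts to deleting its coordinate, and
produces a partial cube.

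The \emph{pattern} of a vertex on a set $S$ of classes is its restriction to
$S$. A set of vertices \emph{shows} the patterns of its members. Thus $G$ is
hypercellular if and only if \emph{no convex set shows exactly seven patterns on
three classes}.

A class \emph{crosses} a set $K$ if $K$ meets both of its sides. Two distinct
classes \emph{cross in $K$} if $K$ shows all four patterns on them, and they
\emph{cross} if they cross in $G$. The classes of two edges $vx,vy$ cross if and
only if $x,y\in I(v,p)$ for some vertex $p$. If $K$ is convex, $v\in K$, and the
class of an edge $vw$ crosses $K$, then $w\in K$.

\subsection{Gated sets}
A vertex $y\in K$ is the \emph{gate} of $x$ in $K$ if $y\in I(x,z)$ for all
$z\in K$. Equivalently, $x$ and $y$ agree on every class crossing $K$. The set
$K$ is \emph{gated} if every vertex has a gate in it. Hence
\begin{equation}\label{eq:gate}
\text{$K$ is gated $\iff$ $K$ and $G$ show the same patterns on the classes
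crossing $K$.}
\end{equation}
In particular, contractions map gated sets to gated sets. Gated sets are convex,
and a gated subset of a gated set is gated. If a gated set meets a convex set
$K$, then the intersection is gated in $K$.

The graph $G$ is a \emph{gated amalgam} of proper gated subgraphs $G_1,G_2$ if
they intersect and cover $G$. It suffices that they cover the vertices. Indeed,
if $x\in G_1\setminus G_2$ were adjacent to $y\in G_2\setminus G_1$, then $x$
would be the gate of $y$ in $G_1$. It would thus lie between $y$ and a vertex of
$G_1\cap G_2$, and so in $G_2$.

\subsection{Cells and convex cycles}
We treat a factor $C_4$ of a cell as two edge factors, and a vertex as the empty
product. A cell is regular of degree equal to its dimension, and any two of its
classes cross in it. Two edges at a vertex of a cell lie on a cycle that is
gated in the cell. This cycle is a \emph{layer} (a copy of a cyclic factor) if
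the edges come from the same factor, and a square otherwise. Contracting a class
of a cell gives again a product of edges and even cycles. More generally, the
pc-minors of a cell are products of paths and cycles. Since $Q_3^-$ has seven
vertices and is neither a path nor a cycle, cells are hypercellular.

\begin{lemma}\label{lem:cycle}
Let $x,y$ be the neighbors of a vertex $v$ on a convex cycle $Z$, and let $v^*$
be opposite to $v$ on $Z$.
\begin{itemize}
\item[(a)] Every gated set containing $x,v,y$ contains $Z$. In particular, a
path of length two lies on at most one gated cycle.
\item[(b)] If $Z$ is gated and $x,y\in I(v,p)$, then both halves of $Z$ from $v$
to $v^*$ extend to geodesics from $v$ to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The gate of $v^*$ in such a set lies in $I(v^*,x)\cap I(v^*,y)=\{v^*\}$, and
$Z=I(v,v^*)$.
(b) The gate of $p$ in $Z$ is separated from $v$ by the classes of both $vx$ and
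$vy$, so it is $v^*$.
\end{proof}

\begin{lemma}\label{lem:interval}
If $I(z,o)\setminus\{z,o\}$ is disconnected, then $I(z,o)$ is a convex cycle.
\end{lemma}

\begin{proof}
Put $n=d(z,o)$ and call the distance from $z$ the depth. Every component has
vertices at each depth $1,\dots,n-1$. Let $x$ and $y$ lie in different
components, at depths $i$ and $n-i$. A geodesic between them stays in $I(z,o)$,
so it passes through $z$ or $o$ and has length $n$. Thus $x$ and $y$ differ on
all $n$ classes crossing $I(z,o)$, and each determines the other. Hence there
are exactly two components, each with one vertex at every depth.
\end{proof}

\begin{lemma}\label{lem:cross}
Any two crossing classes $a,b$ cross a common convex cycle.
\end{lemma}

\begin{proof}
Each side of $b$ contains an edge of $a$. Some interval contains both of these
edges, and $a,b$ cross in it. Choose $z,o$ as close as possible such that $a,b$
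cross in $I(z,o)$. Every geodesic from $z$ to $o$ traverses $a$ and $b$, and
both orders occur.

All such geodesics through a given vertex $t\ne z,o$ use the same order. This is
clear if exactly one of $a,b$ separates $t$ from $z$. Otherwise two different
orders would make $a,b$ cross in $I(t,o)$ or in $I(z,t)$, against minimality.
Adjacent vertices of $I(z,o)$ lie on a common geodesic from $z$ to $o$, so the
order is constant on each component of $I(z,o)\setminus\{z,o\}$. Now apply
Lemma~\ref{lem:interval}.
\end{proof}

\subsection{Reduction to finite graphs}
Each condition in Theorem~\ref{thm:main} holds in $G$ if and only if it holds in
all finite convex subgraphs of $G$. Indeed, seven patterns are already shown by
the hull of seven vertices, the hull of three cells is finite, and a gate of $x$
in a finite set $X$ can be sought in $\conv(X\cup\{x\})$. The same reduction
applies to Theorem~\ref{thm:cells}. (Admitting infinite weak products as cells
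would change nothing: they are directed unions of finite cells, and a directed
union of gated sets is gated.) \emph{In Sections~\ref{sec:cells}
and~\ref{sec:amalgam} all graphs are finite.}

\section{Halfspaces and cells in hypercellular graphs}\label{sec:cells}

An \emph{obstruction} is an inclusion-minimal family of halfspaces with empty
intersection. Three classes form a \emph{hexagonal triple} if $G$ shows all
patterns on them except two opposite ones. Such classes cross pairwise. The two
missing patterns also give the following rule:
\begin{equation}\label{eq:hex}
\text{if $a,b,c$ is hexagonal and $a,b$ cross in $K$, then $c$ crosses $K$.}
\end{equation}

\begin{lemma}\label{lem:helly}
A partial cube is hypercellular if and only if every obstruction consists either
of two halfspaces or of three halfspaces whose classes form a hexagonal triple.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_k$ be an obstruction with $k\ge3$. Its classes are distinct,
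and we record the pattern of a vertex $x$ on them as the set
$\{i:x\notin H_i\}$. The pattern $\emptyset$ does not occur. By minimality every
$\{i\}$ occurs. A geodesic from pattern $\{i\}$ to pattern $\{j\}$ cannot pass
through $\emptyset$, so every $\{i,j\}$ occurs too.

Suppose that $G$ is hypercellular. If $k=3$, we have found six patterns, so
$\{1,2,3\}$ does not occur and the triple is hexagonal. If $k\ge4$, we pass to
$H_5\cap\dots\cap H_k$ and may assume $k=4$. Applying the case $k=3$ inside each
$H_i$, we see that no pattern with three elements occurs. By connectivity,
neither does $\{1,2,3,4\}$. But then $G$ shows on the first three classes every
pattern except $\{1,2,3\}$, the empty one coming from $\{4\}$. This is a
contradiction.

Conversely, suppose that all obstructions have the stated form and that a convex
set $K$ shows exactly seven patterns on three classes. Let $A,B,C$ be the sides
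defining the missing pattern. Together with the halfspaces containing $K$, they
include an obstruction. It contains each of $A,B,C$, since any two of these meet
in $K$. Hence it is $\{A,B,C\}$ and the triple is hexagonal, although it has
seven patterns.
\end{proof}

In the next four statements $G$ is hypercellular.

\begin{lemma}\label{lem:gate}
Let $\mathcal F$ be a family of halfspaces with nonempty intersection $K$, and
let $T$ be the set of their classes. If no hexagonal triple has exactly one
class in $T$, then $K$ is gated.
\end{lemma}

\begin{proof}
Given a vertex $x$, let $\mathcal F_x$ consist of the sides containing $x$ of
the classes that cross $K$. These classes are not in $T$. A vertex common to all
members of $\mathcal F\cup\mathcal F_x$ is a gate of $x$. If there is none, this
family includes an obstruction. The obstruction has a member in $\mathcal F$,
because $x$ lies in all members of $\mathcal F_x$. It has at least two members
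in $\mathcal F_x$, because each of those meets $K$. By Lemma~\ref{lem:helly},
its classes form a hexagonal triple with exactly one class in $T$.
\end{proof}

\begin{corollary}\label{cor:gated}
If $K$ is convex and any two classes crossing $K$ cross in $K$, then $K$ is
gated. In particular, cells and convex cycles are gated.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:gate} to the family of all halfspaces containing $K$. Its
hypothesis holds by~\eqref{eq:hex}.
\end{proof}

A \emph{line} is the set of classes crossing a convex cycle. It is \emph{long}
if it has at least three classes. Any two classes on a line cross.

\begin{lemma}\label{lem:lines}
\begin{itemize}
\item[(a)] Two crossing classes $a,b$ lie on a unique line. It consists of $a$,
$b$, and all $c$ such that $a,b,c$ is hexagonal.
\item[(b)] If a class $h$ outside a line $L$ crosses two classes of $L$, then it
crosses all of them.
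\item[(c)] If distinct long lines $L,L'$ share a class $a$, then no class of
$L\setminus\{a\}$ crosses a class of $L'\setminus\{a\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z$ be any convex cycle crossed by $a$ and $b$; one exists by
Lemma~\ref{lem:cross}. If $a,b,c$ is hexagonal, then $c$ crosses $Z$
by~\eqref{eq:hex}. Conversely, any three classes of $Z$ are hexagonal in $Z$,
hence in $G$ by Corollary~\ref{cor:gated} and~\eqref{eq:gate}.

(b) Let $h$ cross $a,b\in L$. The classes $a,b,h$ cross pairwise and are not
hexagonal, so by Lemma~\ref{lem:helly} all eight patterns occur on them. Thus
$a,b$ cross in each side of $h$. By Lemma~\ref{lem:cross} and~(a), each side of
$h$ contains a convex cycle with line $L$.

(c) By (a), $L\cap L'=\{a\}$. Take triples $a,b,c$ on $L$ and $a,b',c'$ on $L'$,
and suppose that $b$ crosses $b'$. By (b), $b'$ crosses $c$, and then both $b$
and $c$ cross $c'$. So $b,c,b',c'$ cross pairwise. Choose sides of the five
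classes such that
\[
A\cap B\cap C=\emptyset\qquad\text{and}\qquad \ov A\cap B'\cap C'=\emptyset .
\]
Then $B\cap C\cap B'\cap C'=\emptyset$. By Lemma~\ref{lem:helly}, three of
$b,c,b',c'$ form a hexagonal triple. Two of the three lie on one of the lines
$L,L'$ and the third does not, contrary to (a).
\end{proof}

\begin{proposition}\label{prop:product}
If the classes of $G$ cross pairwise, then $G$ is a cell.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lines}(c) the long lines are disjoint. Partition the classes
into blocks, namely the long lines and singletons. Every hexagonal triple lies
within a block. Take a sign vector whose restriction to each block is shown by
$G$. By Lemma~\ref{lem:helly}, the halfspaces it prescribes include no
obstruction, so it is a vertex of $G$. Therefore $G$ is the Cartesian product of
its graphs of patterns on the blocks. For a singleton this graph is an edge. For
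a long line it is a cycle, by Corollary~\ref{cor:gated} and~\eqref{eq:gate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $X$ be the hull of an isometric cycle. The classes crossing $X$ are those of
the cycle, so they cross pairwise in $X$. If $G$ is hypercellular, then $X$ is
gated by Corollary~\ref{cor:gated} and is a cell by
Proposition~\ref{prop:product}.

The assertion on $\mathcal S_4$ is not needed later. For it we use, as
does~\cite{CKM}, Chepoi's theorem that $\mathcal S_4$ is a class of partial
cubes closed under pc-minors~\cite[Theorem~10]{Ch94}. By the first paragraph of
the proof of Lemma~\ref{lem:helly}, an obstruction of size at least four gives a
pc-minor with four classes that shows every $\{i\}$ but not $\emptyset$. There
$H_1\cap H_2$ and $H_3\cap H_4$ are disjoint, and every class crosses one of
them, so they cannot be separated. Hence obstructions in $\mathcal S_4$ have at
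most three members.

If $X$ were not gated, the proof of Lemma~\ref{lem:gate} would now give an
obstruction formed by a halfspace containing $X$ and sides of two classes
crossing $X$. This is impossible, as the two classes cross in $X$. Finally, let
$X$ be \emph{antipodal}, which means that it is invariant under changing the
signs of all its classes. Then every three-member obstruction of $X$ is
hexagonal. So $X$ is hypercellular by Lemma~\ref{lem:helly}, and is a cell by
Proposition~\ref{prop:product}.
\end{proof}

\section{The cell conditions and gated amalgams}\label{sec:amalgam}

We prove Theorem~\ref{thm:main} by showing
(i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) and
(i)$\Leftrightarrow$(iv). The implication (iii)$\Rightarrow$(ii) is the case
$k=0$ of the 3C-condition.

\subsection{From the excluded minor to the 3C-condition}

\begin{proof}[Proof of {\upshape(i)$\Rightarrow$(iii)}]
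Cells are gated by Corollary~\ref{cor:gated}. Let $X_1,X_2,X_3$ be as in the
3C-condition, and let $v$ be a common vertex. We may assume that $G$ is the hull
of their union, so that every class crosses some $X_i$.

Recall that dimension equals degree. The edges of the three cells at $v$ are
therefore $k$ edges common to all of them and one further edge for each pair of
cells. Any two of these $k+3$ edges lie in a common $X_i$, so their classes form
a pairwise crossing set $S$. Every other class crosses a layer of some $X_i$
through $v$, and so lies on a line with two classes of $S$.

By Lemma~\ref{lem:lines}(b), a class that crosses or equals each member of $S$
must then cross or equal every class. Apply this first to the members of $S$,
and then to an arbitrary class. It follows that all classes cross pairwise, and
$G$ is a cell by Proposition~\ref{prop:product}.
\end{proof}

The hull has dimension $k+3$, because an edge at $v$ whose class crosses $X_i$
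lies in $X_i$.

\subsection{From the 3CC-condition to the excluded minor}
Consider the following property of a partial cube.
\begin{itemize}
\item[(P)] \emph{Any two or three edges that have a common end and pairwise
crossing classes lie in a gated cell.}
\end{itemize}
For two edges, this says that they lie on a gated cycle.

\begin{lemma}\label{lem:P}
Condition {\upshape(ii)} implies {\upshape(P)}.
\end{lemma}

\begin{proof}
Convex cycles are cells, hence gated. By Lemma~\ref{lem:cycle}(a), two distinct
convex cycles through an edge meet only in that edge. So the 3CC-condition gives:
\begin{itemize}
\item[$(*)$] if every two of three edges at a vertex lie on a convex cycle, then
these three cycles lie in a gated cell.
\end{itemize}
It is thus enough to show that, for distinct neighbors $x,y$ of $z$ in $I(z,o)$,
the path $(x,z,y)$ lies on a convex cycle. We use induction on $d(z,o)$. For
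neighbors $x,y$ of $z$ in $I(z,o)$, write $x\sim y$ if $x=y$ or $(x,z,y)$ lies
on a convex cycle.

This relation is transitive. Let $x\sim y\sim x'$ be distinct, and let the two
cycles run through $(x,z,y,t)$ and $(x',z,y,t')$. By Lemma~\ref{lem:cycle},
$t\ne t'$ and $t,t'\in I(y,o)$. By induction, $(t,y,t')$ lies on a convex cycle.
Applying $(*)$ to $yz,yt,yt'$, we obtain a cell containing $(x,z,x')$. Hence
$x\sim x'$.

For $t\in I(z,o)\setminus\{z,o\}$, the neighbors of $z$ in $I(z,t)$ are all
equivalent, by induction. Label $t$ with their $\sim$-class. Adjacent vertices
$t,t'$ get the same label, since one of $I(z,t),I(z,t')$ contains the other. If
$x\not\sim y$, then $I(z,o)\setminus\{z,o\}$ is therefore disconnected. By
Lemma~\ref{lem:interval}, $I(z,o)$ is a convex cycle through $(x,z,y)$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:contract}
Property {\upshape(P)} is preserved by contracting a class $h$.
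\end{lemma}

\begin{proof}
The contraction maps gated cells to gated cells, and does not affect which of
the other classes cross. Let $S$ be a set of two or three pairwise crossing
classes with edges at one vertex of the contracted graph. It suffices to find a
gated cell of $G$ that meets the preimage of this vertex and is crossed by all
of $S$.

Property (P) provides such a cell if all classes of $S$ have edges at a single
vertex of the preimage. Otherwise the preimage is an edge $vv'$ of $h$, some
$e\in S$ has an edge $uv$ but no edge at $v'$, and some $f\in S$ has an edge
$v'w$ but no edge at $v$.

\begin{claim}\label{cl:path}
For any such $e$ and $f$, the path $(u,v,v',w)$ lies on a gated cycle $Z$.
\end{claim}

\begin{proof}
Take a vertex $p$ separated from $v$ and $v'$ by both $e$ and $f$. By symmetry,
assume $v'\in I(v,p)$. Since also $u\in I(v,p)$, the path $(u,v,v')$ lies on a
gated cycle $Z$. It is not a square, because $e$ has no edge at $v'$. By
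Lemma~\ref{lem:cycle}(b), it continues as $(u,v,v',s,t)$ with $s\in I(v',p)$ and
$t\in I(s,p)$.

Suppose $s\ne w$. Since $w\in I(v',p)$, we get in the same way a gated cycle
$Z'$ through $(w,v',s,t')$ with $t'\in I(s,p)$. As $Z'\ne Z$, we have $t'\ne t$.
The classes of $sv',st,st'$ cross pairwise, as witnessed by $Z$, $Z'$, and $p$.
So these edges lie in a gated cell, which contains $Z$ and $Z'$ by
Lemma~\ref{lem:cycle}(a). In this cell $Z$ is a layer, and $v'w$ comes from
another factor. Hence $f$ has an edge at $v$, a contradiction.
\end{proof}

If $S=\{e,f\}$, then $Z$ is the required cell. Let $g$ be a third class of $S$.
By symmetry, assume that it has an edge at $v$. If it had none at $v'$, then
Claim~\ref{cl:path} for $g$ and $f$ would give a second gated cycle through
$(v,v',w)$, contrary to Lemma~\ref{lem:cycle}(a). So $g$ has edges at both $v$
and $v'$, and it crosses $h$. Now $e,g,h$ cross pairwise, and their edges at $v$
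lie in a gated cell. This cell contains $Z$, so $f$ crosses it too.
\end{proof}

\begin{proof}[Proof of {\upshape(ii)$\Rightarrow$(i)}]
Condition (ii) passes to convex subgraphs. By Lemmas~\ref{lem:P}
and~\ref{lem:contract}, every pc-minor of $G$ satisfies (P). The graph $Q_3^-$
does not: its classes cross pairwise and it has a vertex of degree three, while
a cell of degree at least three has at least eight vertices.
\end{proof}

\subsection{Gated amalgams}

\begin{proof}[Proof of {\upshape(iv)$\Rightarrow$(i)}]
Suppose that $K$ is a minimal convex set showing exactly seven patterns on some
three classes. It is not a cell, so it is a gated amalgam of $G_1$ and $G_2$.
Each of the three classes crosses $G_1$ or $G_2$. If one of them had a side
missing $G_1$ and another had a side missing $G_2$, then these two classes would
not cross in $K$. Hence all three cross the same $G_i$. By~\eqref{eq:gate},
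$G_i$ shows the same seven patterns, against minimality.
\end{proof}

Gated subgraphs of a hypercellular graph are hypercellular. So
(i)$\Rightarrow$(iv) follows by induction from the next proposition, which
completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:amalgam}
A finite hypercellular graph $G$ that is not a cell is a gated amalgam of two
proper subgraphs.
\end{proposition}

\begin{proof}
Call a halfspace \emph{large} if it properly contains another halfspace. For a
halfspace $H$, let $N(H)$ be the intersection of all halfspaces properly
containing $H$, or $V$ if there are none. Thus $N(H)\ne V$ exactly when $\ov H$
is large.

\begin{claim}\label{cl:N}
If $a,b,c$ is hexagonal and a side $A$ of $a$ properly contains $H$, then so
does a side of $b$ or $c$. Consequently, $N(H)$ is gated.
\end{claim}

\begin{proof}
The class $h$ of $H$ neither equals nor crosses $a$, so it is not on the line
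through $a,b,c$. By Lemma~\ref{lem:lines}(b), it fails to cross one of $b,c$,
say $b$. Then some side of $b$ lies in $H$ or in $\ov H$. It cannot lie in
$H\subset A$, since $b$ crosses $a$. So the other side of $b$ properly contains
$H$. Lemma~\ref{lem:gate} gives the last assertion.
\end{proof}

The sets $N(H)$ and $N(\ov H)$ cover $V$, and both contain every edge between
$H$ and $\ov H$. If both $H$ and $\ov H$ are large, this is the required amalgam.
From now on we assume that \emph{no class has two large sides}.

\begin{claim}\label{cl:v}
Some vertex $v$ lies in all large halfspaces.
\end{claim}

\begin{proof}
Otherwise some obstruction consists of large halfspaces. If it is a pair $A,B$,
then $\ov A\supseteq B$ is large as well as $A$. So it is a triple $A,B,C$ with
hexagonal classes $a,b,c$. Take a halfspace $H\subsetneq A$. By
Claim~\ref{cl:N}, a side of $b$, say, properly contains $H$. This side is large,
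so it is $B$. Then $H\subseteq A\cap B\subseteq\ov C$, and $H\neq\ov C$ because
$c$ crosses $a$. Hence both $C$ and $\ov C$ are large, a contradiction.
\end{proof}

For each class $g$, let $H_g$ be its side not containing $v$. No $H_g$ is large,
so none contains another. As $v$ lies in none of them,
\begin{equation}\label{eq:disjoint}
H_g\cap H_h=\emptyset\quad\text{whenever $g\neq h$ do not cross.}
\end{equation}
For each long line $L$, fix a convex cycle with line $L$, and let $v_L$ be the
gate of $v$ in it. The classes $b,c$ of the two edges of this cycle at $v_L$ are
the \emph{ends} of $L$. The other classes of $L$ are \emph{inner}. Every other
vertex of the cycle is separated from $v_L$ by $b$ or $c$. Passing to gates, we
get $H_g\subseteq H_b\cup H_c$ for all $g\in L$.

\begin{claim}\label{cl:inner}
Let $g$ be an inner class of $L$. A class $h\notin L$ that crosses $g$ crosses
all of $L$. Moreover, $g$ lies on no other long line.
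\end{claim}

\begin{proof}
If $h$ does not cross all of $L$, then by Lemma~\ref{lem:lines}(b) it crosses
neither end. By~\eqref{eq:disjoint}, $H_h$ is disjoint from
$H_b\cup H_c\supseteq H_g$, so $h$ does not cross $g$. The second assertion
follows from the first and Lemma~\ref{lem:lines}(c).
\end{proof}

By Proposition~\ref{prop:product}, there are distinct classes $e,f$ that do not
cross. We may assume that $e$ is inner on no line. Indeed, if it is inner on
$L$, then $f\notin L$, and by Lemma~\ref{lem:lines}(b) we can replace $e$ by an
end of $L$ that does not cross $f$. By Claim~\ref{cl:inner}, this end is not
inner on any other line.

Let $T$ consist of $e$ and the inner classes of all long lines through $e$. Let
$U$ consist of the classes other than $e$ that do not cross $e$. Put
\[
G_1=V\setminus\bigcup_{h\in U}H_h,\qquad G_2=V\setminus\bigcup_{g\in T}H_g .
\]
Both sets contain $v$, and both are proper because $f\in U$ and $e\in T$.

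The halfspaces properly containing $H_e$ are large and so contain $v$.
By~\eqref{eq:disjoint}, they are exactly the $\ov{H_h}$ with $h\in U$. Hence
$G_1=N(H_e)$ is gated. By Claim~\ref{cl:inner}, a long line meeting $T$ passes
through $e$, so it has at most one class outside $T$. Thus no hexagonal triple
has exactly one class in $T$, and $G_2$ is gated by Lemma~\ref{lem:gate}.

Finally, a class $h\in U$ lies on no line through $e$, and by
Claim~\ref{cl:inner} it crosses no $g\in T$. By~\eqref{eq:disjoint},
$H_h\cap H_g=\emptyset$ for all such $h$ and $g$. Therefore $G_1\cup G_2=V$.
\end{proof}

\section{Cell-median graphs}\label{sec:median}

Vertices $x,y,z$ form a \emph{metric triangle} if the intervals
$I(x,y),I(y,z),I(z,x)$ meet pairwise only in their common ends. It is a
\emph{quasi-median} of $u,v,w$ if each of the sequences $(u,x,y,v)$,
$(v,y,z,w)$, $(w,z,x,u)$ lies in this order on a geodesic. Every triple has a
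quasi-median. It is unique if the graph is \emph{apiculate}, that is, if every
intersection $I(u,v)\cap I(u,w)$ has the form $I(u,m)$. A graph is
\emph{cell-median} if it is apiculate and the gated hull of every quasi-median
is a cell.

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $G$ be hypercellular and let $xyz$ be a metric triangle. We argue as
in~\cite{CKM}. If $\conv\{x,y,z\}$ were a gated amalgam, then one part would
contain two of the vertices, say $y$ and $z$, but not the third. The gate of $x$
in that part would lie in $I(x,y)\cap I(x,z)=\{x\}$, which is absurd. So the
hull is a cell. Being gated, it is also the gated hull.

To see that $G$ is apiculate (compare~\cite{CGK}), work in $\conv\{u,v,w\}$,
which satisfies (P). Orient the edges of $J=I(u,v)\cap I(u,w)$ away from $u$.
Two edges leaving a vertex $t$ in $J$ have crossing classes, so they lie on a
gated cycle. By Lemma~\ref{lem:cycle}(b), its two halves are directed paths in
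$J$ from $t$ to a common vertex. Every vertex of $J$ is reachable from $u$.
Newman's lemma~\cite{Ne}, that a terminating and locally confluent relation is
confluent, gives a vertex $m\in J$ reachable from all of $J$. Hence $J=I(u,m)$.

Conversely, let $G$ be cell-median, and suppose that a convex set $K$ shows
exactly seven patterns on three classes. Write patterns as subsets of
$\{1,2,3\}$ so that $\emptyset$ is the missing one. Take $u,v,w\in K$ with
patterns $\{1\},\{2\},\{3\}$. Their quasi-median $xyz$ lies in $K$ and in a
gated cell $X$. The pattern of $x\in I(u,v)\cap I(u,w)$ is a nonempty subset of
$\{1,2\}\cap\{1,3\}$, so it is $\{1\}$. Likewise $y$ and $z$ have patterns
$\{2\}$ and $\{3\}$. Thus all three classes cross $X\cap K$, which is gated in
$K$ and so shows exactly seven patterns. This is impossible, because $X$ is
hypercellular.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

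In Boolean terms, Lemma~\ref{lem:helly} describes a finite hypercellular graph
by clauses with two literals and not-all-equal constraints with three. Without
the latter, it reduces to the classical description of median graphs by clauses
with two literals. The proof of Lemma~\ref{lem:lines}(c) is a single resolution
step between two such constraints.

Our arguments use the embedding into a hypercube throughout. They therefore do
not settle the conjecture of~\cite{CKM} that hypercellular graphs can be
recognized among all graphs by simple connectivity and the 3CC-condition. In the
median case, an induction like that of Lemma~\ref{lem:P} can be carried out
while the universal cover is being constructed. It would be interesting to know
whether the same can be done here.

\end{document}
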